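\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Top-Quark Effects on the $H\to b\bar b$ Decay beyond Three Loops:\\
Leading Light-Flavour Terms to All Orders in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The QCD corrections to the ${\cal O}(G_FM_t^2)$ term of the $H\to b\bar b$
width are known through three loops. We determine, at every order
$\alpha_s^{n+1}G_FM_t^2$, the exact coefficient of the highest power $n_l^n$
of the number of light flavours. The result is given in closed form in the
$\MS$ and on-shell schemes and is expanded through five loops. Its
bottom-specific part has an infrared renormalon at $u=1$, which survives in
the $\MS$ scheme. We also express the complete bottom-specific four-loop
coefficient through one anomalous-dimension coefficient, and compute the
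$n_l^2$ part of the latter. Its lower powers of $n_l$ remain undetermined.

\medskip\noindent
PACS numbers: 12.15.Lk, 12.38.Bx, 12.38.Cy, 14.80.Bn
\end{abstract}

The Higgs boson of the standard model decays into $b\bar b$ more often than
into all other final states together. This partial width thus enters every
branching ratio, and its radiative corrections affect every test of the Higgs
mechanism based on them.

The QCD corrections are known through ${\cal O}(\alpha_s^4)$, including
top-quark-induced terms \cite{qcd} and bottom-mass effects \cite{mass}. The
${\cal O}(\alpha\alpha_s)$ correction was obtained in Ref.~\cite{mix} and the
${\cal O}(G_F^2M_t^4)$ term in Ref.~\cite{bfk}. The complete two-loop
electroweak correction has just been reported \cite{ew}. For the term
proportional to $X_t=G_FM_t^2/(8\pi^2\sqrt2)$, the two-loop QCD correction
\cite{two} was followed by the three-loop one of Chetyrkin, Kniehl and
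Steinhauser \cite{cks,long}, whose universal part was taken from
Ref.~\cite{ks}. To our knowledge, this series has not been continued.
All-order results at leading order in $n_l$ exist for the $\rho$ parameter
\cite{gs}, the pole mass \cite{bb} and equal-mass current correlators at small
momentum \cite{mom}. They do not cover the bottom-specific diagrams.

In this letter we obtain the terms $X_t\alpha_s^{n+1}n_l^n$ for all $n$. The
cases $n=0,1$ reproduce the two-loop result and the flavour dependence of the
three-loop result of Ref.~\cite{cks}. The terms with $n\ge2$ are new. They are
exact coefficients of the perturbative series, but not the complete
corrections at those orders.

We use the setting of Ref.~\cite{cks}: $M_H\ll2M_t$, the electroweak gauge
couplings are neglected, and amplitudes are linear in $m_b$. The five-flavour
width is multiplied by $1+\Delta_b^t$, where
\begin{equation}\label{def}
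\Delta_b^t=(1+\delta_{\rm u})^2C_{2b}^2-1,\qquad
\delta_{\rm u}=\frac{Z_\phi-Z_H}{2},\qquad
C_{2b}^0=1+\frac{\partial\ln\zeta^0_{m_b}}{\partial\ln m_t^0}.
\end{equation}
Here $Z_\phi$ and $Z_H$ multiply the kinetic terms of the charged Goldstone
boson and the Higgs boson at zero momentum. The last relation is the
soft-Higgs theorem \cite{long,dec}, with the derivative taken at fixed Yukawa
couplings. The superscript 0 marks bare quantities. The ratio $\zeta^0_{m_b}$
of the five- and six-flavour masses follows from the self-energy diagrams
containing a top quark, expanded in $m_b$ and the external momentum $p$ before
integration. We write $a=\alpha_s/\pi$, $\mu_t=m_t(\mu_t)$ and
$x_t=G_F\mu_t^2/(8\pi^2\sqrt2)$. The scale of $a$ is $M_t$ in the on-shell
scheme and $\mu_t$ in the $\MS$ scheme.

A diagram of order $X_ta^{n+1}$ contains $2n+2$ powers of the strong coupling.
Each light-quark loop takes at least two of them, and so does every other
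quark line to which gluons are attached. With $n$ light loops, the diagram is
therefore a one-loop electroweak diagram dressed with one gluon that carries a
chain of $n$ bubbles. Singlet diagrams have fewer powers of $n_l$. The same
holds for all contributions of the operator $HG_{\mu\nu}^2$, including its
mixing into $C_{2b}$. The required part of $\Delta_b^t$ is thus
$2(\delta_{\rm u}+C_{2b}-1)$. We express it through $\beta_0=11/4-n_f/6$, with
$n_f=n_l+1$, so that $\beta_0^n$ stands for $(-n_l/6)^n$.

The $q_\mu q_\nu$ part of the gluon propagator may be dropped. It cancels in
the colour-singlet correlators by current conservation. In the bottom
propagator, the Ward identity turns it into a convolution of that propagator
with a scalar function. After amputation, the hard part of this convolution
has two factors $i\slashed p+m_b$ and is of second order.

We sum the chains by the method of Ref.~\cite{chain}. In $d=4-2\ep$
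dimensions, $N-1$ bubbles give the gluon the propagator
$\delta_{\mu\nu}/(q^2)^\lambda$, with
\[
u=N\ep,\qquad \lambda=1+u-\ep,\qquad t=u+\ep .
\]
Let $T(\ep,u)$ be a diagram with this propagator, stripped of the factor
$g_s^2C_F/(4\pi)^{d/2}$. After coupling renormalization, the chains add up to
\begin{equation}\label{sum}
\frac{C_F}{4\beta_0}\sum_{N\ge1}\frac{\xi^N}{N}F(\ep,N\ep),\qquad
F=e^{\gamma_E\ep}E^{u/\ep-1}\,uT,
\end{equation}
where $w=\beta_0a$, $\xi=w/(w+\ep)$ and
\[
E=6e^{\gamma_E\ep}\frac{\Gamma(1+\ep)\Gamma^2(2-\ep)}{\Gamma(4-2\ep)}
=1+\frac53\ep+\dots
\]
Suppose that $F$ is analytic at $\ep=u=0$, and expand it in $u$. The constant
term gives $F(\ep,0)\ln(1+w/\ep)$. For $j\ge1$, the sum $\sum_NN^{j-1}\xi^N$
is a polynomial in $w/\ep$ with leading term $(j-1)!\,(w/\ep)^j$. Hence
Eq.~(\ref{sum}) is finite to all orders if and only if $F(\ep,0)=0$. It then
equals
\begin{equation}\label{R}
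\frac{C_F}{4}\sum_{n\ge0}R_n(uT|_{d=4})\,\beta_0^na^{n+1},\qquad
R_n(\Phi)=n!\,[u^{n+1}]\,e^{5u/3}\Phi(u),
\end{equation}
where $[u^k]$ extracts a Taylor coefficient.

We first renormalize the top mass on shell. The relative mass shift
$(M_t-m_t^0)/M_t$ is given by Eq.~(\ref{sum}) with \cite{bb,bg}
\begin{equation}
T_M=\frac{2(3-2\ep)(1-u)\Gamma(u)\Gamma(1-2u)}{\Gamma(3-u-\ep)},\qquad
\Phi_M\equiv uT_M|_{d=4}
=\frac{6\Gamma(1+u)\Gamma(1-2u)}{(2-u)\Gamma(1-u)} .
\end{equation}
The one-loop terms are proportional to $(m_t^0)^{2-2\ep}$, so the counterterm
adds $-(2-2\ep)T_M$ times their value.

To evaluate the diagrams, we go to Euclidean space and put $m_t=1$. We define
$S(k)=1/(i\slashed k+1)$, $S_b(k)=1/(i\slashed k+m_b)$, $D=d-2$, $h=d/2$ and
\[
q=k-l,\quad s=k^2,\quad K=s+1,\quad L=l^2+1,\quad Q=q^2,\quad
\langle f\rangle=\int\frac{d^dk\,d^dl}{\pi^d}\frac{f}{LQ^\lambda}.
\]
Terms in which $L$ cancels, or in which no $k$ propagator remains, are
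scaleless. After partial fractioning, only two standard integrals occur:
\begin{align}
\int\frac{d^dk\,d^dl/\pi^d}{K^iL^jQ^\nu}
&=\frac{\Gamma(h-\nu)\Gamma(i+\nu-h)\Gamma(j+\nu-h)\Gamma(i+j+\nu-d)}
{\Gamma(h)\Gamma(i)\Gamma(j)\Gamma(i+j+2\nu-d)},\nonumber\\
\int\frac{d^dk\,d^dl/\pi^d}{s^iLQ^\nu}
&=\frac{\Gamma(h-i)\Gamma(h-\nu)\Gamma(i+\nu-h)\Gamma(1+i+\nu-d)}
{\Gamma(h)\Gamma(i)\Gamma(\nu)}.\label{int}
\end{align}
They are rational multiples of $V=\langle1/K\rangle$ and $W=\langle1/s\rangle$,
respectively. At $d=4$,
\[
V=2P_2W,\quad W=-\frac{P_1}{u^2(1-u)},\quad
P_1=\frac{\pi u}{\sin\pi u},\quad P_2=\frac{\Gamma^2(1+u)}{\Gamma(1+2u)}.
\]

We begin with $C_{2b}$. A massless scalar with unit $\bar tb$ coupling shifts
the bottom mass by $m_bA+m_tB$, where $A$ and $B$ are even in $m_t$. In terms
of the inverse propagator, $m_tB$ is the part odd in $m_t$, and $A$ is the
coefficient of $m_b$ minus that of $i\slashed p$. With anticommuting
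$\gamma_5$, a pseudoscalar coupling reverses the sign of $B$. The charged
Goldstone boson has scalar and pseudoscalar couplings $(y_t\mp y_b)/2$, and
$y_bm_t=y_tm_b$. Its contribution to $\ln\zeta^0_{m_b}$ is therefore
$y_t^2T_b/(4\pi)^h$, with
\[
T_b=A/2-B,\qquad y_t^2/(16\pi^2)=2x_t .
\]
At one loop, $B^{(1)}=\Gamma(\ep-1)$ and $A^{(1)}=2B^{(1)}/d$, which gives
$C_{2b}=1-3x_t$.

The gluon can correct the top line, correct either Yukawa vertex, or enclose
the whole loop. The three integrands are
\[
\frac{S(k)\gamma_\mu S(l)\gamma_\mu S(k)}{(k-p)^2Q^\lambda},\quad
\frac{2\gamma_\mu S_b(p-q)S(l)\gamma_\mu S(k)}{(k-p)^2Q^\lambda},\quad
\frac{\gamma_\mu S_b(-q)S(l)S_b(-q)\gamma_\mu}{s\,[(q+p)^2]^\lambda}.
\]
Expanding in $p$ and $m_b$ and averaging over the direction of $p$ gives,
diagram by diagram,
\begin{align}
B={}&\left\langle\frac{d(1-s)+2D\,k\!\cdot\!l}{K^2s}
+\frac{2(2q\!\cdot\!k-dQ)}{QKs}-\frac{d}{Qs}\right\rangle,\nonumber\\
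dA={}&\bigg\langle\frac{4ds-2D(1-s)k\!\cdot\!l}{K^2s^2}
+\frac{4}{QKs}\bigg[2(d-1)+2(d-3)k\!\cdot\!l
+\frac{4(q\!\cdot\!k)(q\!\cdot\!l)}{Q}\nonumber\\
&\qquad+\frac{D\,q\!\cdot\!k}{s}+d\,q\!\cdot\!l\bigg]
+\frac{2(d^2-D\lambda)\,q\!\cdot\!l}{Q^2s}\bigg\rangle .
\end{align}
Up to scaleless terms, $2k\cdot l=K-2-Q$, $2q\cdot k=K+Q$ and $2q\cdot l=K-Q$.
Partial fractioning in $s$ then yields
\begin{align}
B={}&\left\langle-\frac{D(1+Q)^2}{Qs}+\frac{D(2+Q)}{K}+\frac{DQ-4}{K^2}
\right\rangle,\nonumber\\
dA={}&\bigg\langle\frac{D(1+Q)(2+Q)}{Qs^2}
+\Big(4-8D-3DQ+\frac{16}{Q}\Big)\Big(\frac1s-\frac1K\Big)\nonumber\\
&\qquad+\frac{4+6DQ+(d^2-D\lambda)(1-Q)}{Q^2s}+\frac{2DQ-8}{K^2}\bigg\rangle .
\end{align}
The infrared poles of the three $1/s^2$ integrals cancel, leaving
$DW[3-d+2t(t-1)/\lambda]$. Applying Eq.~(\ref{int}) to the rest, we find
\begin{align}
B={}&V\left[2(D+1-t)-\frac{Dt(2u-1)}{t-2}\right]
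+W\frac{D^2(D+1)}{\lambda(t-2)},\nonumber\\
dA={}&V\left[8D-4t-\frac{2D(t+1)(2u-1)}{t-2}+\frac{8(t-1)}{1+2u}\right]
\nonumber\\
&+WD\left[\frac{D^3+4D^2+4D+4}{\lambda}
-\frac{(D+1)(D^2+5D+8)}{\lambda+1}+\frac{3D}{t-2}\right].\label{AB}
\end{align}

The derivative in Eq.~(\ref{def}) multiplies these diagrams by $-2t$. Since
$utV$ and $utW$ are analytic at the origin, so is the resulting $F$. As
$u\to0$ at fixed $\ep$, we have $uV\to2\Gamma(\ep-1)/\Gamma(h)$ and
$uW\to\Gamma(\ep-1)/\Gamma(h)$. Equation~(\ref{AB}) then gives
\begin{equation}\label{res}
uB\to\frac{4(1-\ep)(3-2\ep)}{\Gamma(3-\ep)}B^{(1)},\qquad
uA\to\frac{4(1-\ep)(3-2\ep)}{\Gamma(3-\ep)}A^{(1)}.
\end{equation}
These residues cancel against the mass counterterm for every $\ep$. This
verifies the finiteness of $C_{2b}$ at all orders considered. The contribution
of the diagrams to $C_{2b}/X_t$ is generated by $\Phi_b=-4u^2T_b|_{d=4}$, that
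is,
\begin{equation}\label{Pb}
\Phi_b=\frac{12P_1}{(1-u)(2-u)}\left[\frac{8-3u+2u^2}{(1+u)(2+u)}
-P_2\,\frac{7+3u-9u^2+6u^3}{1+2u}\right].
\end{equation}

We turn to $\delta_{\rm u}$, whose one-loop value is $7N_cx_t/6$. The gluon
contributes $-2N_cy_t^2T_{H,\phi}/(4\pi)^h$ to $Z_{H,\phi}$. With the trace
normalized to ${\rm tr}\,1=1$, the function $T_H$ is the $p^2$ coefficient of
the integral over
\[
Q^{-\lambda}\,{\rm tr}\big[2S(k+p)S(k)\gamma_\mu S(l)\gamma_\mu S(k)
+S(k-\tfrac p2)S(k+\tfrac p2)\gamma_\mu S(l+\tfrac p2)S(l-\tfrac p2)
\gamma_\mu\big].
\]
It belongs to the equal-mass correlators studied in Ref.~\cite{mom}. The Ward
identity expresses $T_\phi$ through the $W$ self-energy at $p=0$, as the
integral over
\begin{align*}
-\frac{1}{d\,Q^\lambda}\,{\rm tr}\big[&\gamma_\nu S_b(k)\gamma_\nu
S(k)\gamma_\mu S(l)\gamma_\mu S(k)+(S\leftrightarrow S_b)\\
&+S(k)\gamma_\nu S_b(k)\gamma_\mu S_b(l)\gamma_\nu S(l)\gamma_\mu\big]
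\end{align*}
with $m_b=0$.

The integrals that occur have no pole at $\ep=0$ for generic $u$, and at most
a singularity $1/(ut)$ at the origin. The pole at $t=0$ is the overall
ultraviolet divergence. It is independent of the masses and cancels in
$T_H-T_\phi$. Thus $F$ is analytic. The finiteness of $\delta_{\rm u}$
\cite{ks} implies $F(\ep,0)=0$ once the counterterm is included, so we may set
$d=4$.

The three traces in $T_\phi$ are then
\[
\frac{16s-4(1-s)k\!\cdot\!l}{sK^2L},\qquad
\frac{4k\!\cdot\!l}{sKl^2},\qquad
-\frac{4k\!\cdot\!l\,(1+2k\!\cdot\!l)}{sKl^2L}.
\]
Using the symmetry $k\leftrightarrow l$, we obtain
\begin{align}
T_\phi&=\left\langle-\frac{(1+Q)^2}{s}+\frac{2+4Q+Q^2}{2K}+\frac{Q-2}{K^2}
\right\rangle
=3(1-u)V-\frac{6[(1-2u)V+W]}{(2-u)(3-u)},\nonumber\\
T_H&=\bigg\langle\frac{K^3+6K^2+8K-16+Q(8-K^2)}{K^5}
+\frac{4-K-L}{K^2L}\nonumber\\
&\qquad-\frac{2(K+1)(KL-K-L+2-Q)}{K^4L}\bigg\rangle
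=\frac{(1-u)^2(3+4u-6u^2-u^3)}{2(1+2u)}\,V .
\end{align}
The first fraction in $T_H$ comes from the self-energy insertions and the
other two from the vertex diagram. The contribution to
$\delta_{\rm u}/(N_cX_t)$ is generated by $\Phi_{\rm u}=2u(T_H-T_\phi)$:
\begin{equation}\label{Pu}
\Phi_{\rm u}=\frac{2P_1}{u}\left[P_2\,\frac{3+11u+10u^2-5u^3-u^4}{1+2u}
-\frac{6\,[1+2(1-2u)P_2]}{(1-u)(2-u)(3-u)}\right].
\end{equation}

Adding the counterterms and using Eq.~(\ref{R}), we arrive at the on-shell
result
\begin{align}
C_{2b}^{\rm OS}&=1+X_t\bigg\{-3+\frac{C_F}{4}\sum_{n\ge0}
R_n(\Phi_b+6\Phi_M)\,\beta_0^na^{n+1}\bigg\},\nonumber\\
\delta_{\rm u}^{\rm OS}&=N_cX_t\bigg\{\frac76+\frac{C_F}{4}\sum_{n\ge0}
R_n\big(\Phi_{\rm u}-\tfrac73\Phi_M\big)\,\beta_0^na^{n+1}\bigg\}.\label{os}
\end{align}
The conversion to the $\MS$ mass reads \cite{bb}
\begin{align}
\frac{M_t}{\mu_t}&=1+\frac{C_F}{4}\sum_{n\ge0}
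\left[R_n(\Phi_M)+\frac{G_{n+1}}{n+1}\right]\beta_0^na^{n+1},\nonumber\\
G(u)&=\sum_{n\ge0}G_nu^n
=-\frac{(3+2u)\Gamma(4+2u)}{3\Gamma(1-u)\Gamma^2(2+u)\Gamma(3+u)} .
\end{align}
Inserting it removes $\Phi_M$ and gives our main result,
\begin{align}
C_{2b}&=1+x_t\bigg\{-3+\frac{C_F}{4}\sum_{n\ge0}
\left[R_n(\Phi_b)-\frac{6G_{n+1}}{n+1}\right]\beta_0^na^{n+1}\bigg\},
\nonumber\\
\delta_{\rm u}&=N_cx_t\bigg\{\frac76+\frac{C_F}{4}\sum_{n\ge0}
\left[R_n(\Phi_{\rm u})+\frac{7G_{n+1}}{3(n+1)}\right]\beta_0^na^{n+1}\bigg\}.
\label{ms}
\end{align}

With $\zeta_k=\zeta(k)$, the expansions needed through five loops are
\begin{align*}
\Phi_b={}&-18-6u+\big(24\zeta_2-\tfrac{33}2\big)u^2
+\big(\tfrac{57}2-9\zeta_2-84\zeta_3\big)u^3\\
&+\big(-\tfrac{921}8+36\zeta_2+6\zeta_3+168\zeta_4\big)u^4+\dots,\\
\Phi_{\rm u}={}&7+\big(\tfrac12-2\zeta_2\big)u
+\big(4\zeta_3-\tfrac{11}3\zeta_2-\tfrac{85}{12}\big)u^2
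+\big(\tfrac{1609}{72}-\tfrac{85}{18}\zeta_2+\tfrac{64}3\zeta_3
-\tfrac{19}2\zeta_4\big)u^3\\
&+\big(-\tfrac{13333}{432}-\tfrac{575}{108}\zeta_2+\tfrac{94}9\zeta_3
-\tfrac{461}{12}\zeta_4+12\zeta_5\big)u^4+\dots,\\
G={}&-3-\tfrac52u+\tfrac{35}{12}u^2+\big(6\zeta_3-\tfrac{83}{24}\big)u^3
+\big(\tfrac{65}{16}+5\zeta_3-9\zeta_4\big)u^4+\dots
\end{align*}
For $N_c=3$, the terms with $n=0,1$ in $C_{2b}$ are
$x_t[-7a+n_l(241/72-4\zeta_2/3)a^2]$. Their on-shell counterparts are
$X_t[a+n_l(7/18-10\zeta_2/3)a^2]$. The $n=0$ term of $\delta_{\rm u}$ is
$(19/3-2\zeta_2)ax_t$. All of these agree with Ref.~\cite{cks}. The new four-
and five-loop terms are
\begin{align}
\frac{C_{2b}}{x_t}\supset{}&n_l^2a^3\left(-\frac{1279}{3888}
+\frac{31}{54}\zeta_2-\frac53\zeta_3\right)\nonumber\\
&+n_l^3a^4\left(\frac{19579}{20736}-\frac{163}{324}\zeta_2
+\frac{541}{432}\zeta_3-\frac{227}{144}\zeta_4\right),\label{new}\\
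\frac{\Delta_b^t}{x_t}\supset{}&n_l^2a^3\left(\frac{12145}{11664}
-\frac{59}{162}\zeta_2+\frac1{27}\zeta_3-\frac{19}{18}\zeta_4\right)\nonumber\\
&+n_l^3a^4\left(\frac{1070477}{559872}+\frac{557}{5832}\zeta_2
-\frac{167}{432}\zeta_3-\frac{13}{144}\zeta_4-\frac23\zeta_5\right).
\end{align}
Numerical values in both schemes are listed in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{c|rrr|rrr}
 &\multicolumn{3}{c|}{$\MS$}&\multicolumn{3}{c}{on-shell}\\
$n$&$\delta_{\rm u}$&$C_{2b}$&$\Delta_b^t$
&$\delta_{\rm u}$&$C_{2b}$&$\Delta_b^t$\\ \hline
0&$3.04$&$-7$&$-7.91$&$-6.29$&$1$&$-10.58$\\
1&$0.17$&$-6.92$&$-13.51$&$-43.57$&$30.57$&$-26.01$\\
2&$38.17$&$-49.97$&$-23.61$&$-126.31$&$91.01$&$-70.60$\\
3&$-106.24$&$18.18$&$-176.13$&$-1131.59$&$897.05$&$-469.09$
\end{tabular}
\caption{\label{tab}Coefficients of $\beta_0^na^{n+1}x_t$ ($\MS$) and
$\beta_0^na^{n+1}X_t$ (on-shell).}
\end{table}

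Equation~(\ref{AB}) also determines the running of the six-flavour mass ratio,
\[
\frac{d\ln(m_b/m_d)}{d\ln\mu^2}=-x_t\,g(a),\qquad g(a)=\sum_ng_na^n .
\]
The coefficient $g_n$ is $n+1$ times the simple-pole coefficient of $x_ta^n$
in $\ln\zeta_{m_b}^0$, written in $\MS$ parameters. The function
$Y(\ep,u)=e^{2\gamma_E\ep}E^{u/\ep-1}utT_b$ is analytic at the origin, so
\[
Y(\ep,u)=\frac t\ep\,Y(\ep,0)-\frac u\ep\,Y(\ep,-\ep)
+ut\times(\mbox{analytic}).
\]
We insert this into $\sum_N\xi^NY/(Nt)$. The last term gives a finite sum. By
Eq.~(\ref{res}), the first combines with the $\MS$ mass counterterm and leaves
the pole $(3/2\ep)\sum_{n\ge1}G_nw^n/n$. The second gives
$Y(\ep,-\ep)\sum_{n\ge1}(-w)^n/[n(n+1)\ep^{n+1}]$. From Eq.~(\ref{AB}),
\[
Y(\ep,-\ep)=\sum_nY_n\ep^n
=\frac{(3-2\ep)^3(6-15\ep+\ep^2+4\ep^3)\,\Gamma(2-2\ep)}
{18(2-\ep)\,\Gamma(1+\ep)\Gamma^3(2-\ep)} .
\]
At leading order in $n_l$, and for $n\ge1$, we conclude that
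\begin{equation}\label{g}
g_n=\frac{C_F}{2n}\left[\frac32(n+1)G_n+(-1)^nY_n\right]\beta_0^{n-1}.
\end{equation}
With $Y_1=-27/2$, $Y_2=9/4$ and $Y_3=157/24+9\zeta_3$, this gives $g_1=4$,
$g_2\supset-41n_l/48$ and
\begin{equation}\label{g3}
g_3\supset n_l^2\left(-\frac{655}{3888}+\frac{\zeta_3}{6}\right).
\end{equation}
The first two values agree with the renormalization constants of
Ref.~\cite{st}, which imply
$g=3/2+4a+(2659/96-43\zeta_3/4-41n_f/48)a^2+\dots$

The function $g$ also controls the terms with fewer powers of $n_l$. To show
this, we carry over the renormalization-group argument that Ref.~\cite{dec}
used in pure QCD. Write the renormalized decoupling constants as
$\ln(\zeta_{m_b}/\zeta_{m_d})=x_tz(a,\ell)$, with
$\ell=\ln[\mu^2/m_t^2(\mu)]$. The five-flavour mass ratio does not run, so
\[
(1-2\gamma_m)\,\partial_\ell z+2\gamma_mz+\beta\,\partial_az=g,
\]
where $\beta=-\beta_0a^2-\beta_1a^3-\dots$ and
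$\gamma_m=-a-\gamma_1a^2-\gamma_2a^3-\dots$ are the six-flavour QCD functions.
The soft-Higgs theorem gives $C_{2b}-C_{2d}=-2x_t\partial_\ell z$. At
$\ell=0$, and with no expansion in $n_l$,
\begin{equation}\label{rg}
\frac{C_{2b}-C_{2d}}{x_t}\equiv\sum_nc_na^n
=-2\,\frac{g-2\gamma_mz-\beta\,\partial_az}{1-2\gamma_m}.
\end{equation}
Reference~\cite{st} gives $z(a,0)=z_0+z_1a+z_2a^2+\dots$ with $z_0=5/4$ and
$z_1=16/3-4\zeta_2$. These values yield $c_0=-3$, $c_1=-7$ and
\[
c_2=-\frac{4217}{48}+38\zeta_2+\frac{43}2\zeta_3
+n_f\left(\frac{241}{72}-\frac43\zeta_2\right).
\]
Adding the term $(1/3-24\zeta_3)a^2x_t$ of $C_{2d}$ \cite{long}, we recover
the full three-loop coefficient of Ref.~\cite{cks}. The next order is
\begin{equation}\label{c3}
c_3=-2g_3-4(1+\beta_0)z_2-(4\gamma_1+2\beta_1)z_1+14\gamma_1+\gamma_2-2c_2 .
\end{equation}
We take the $n_l$-independent three-loop constant of
$(\zeta_{m_b}-\zeta_{m_d})/x_t$, which equals $20.668$, from Ref.~\cite{st},
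and divide by the QCD factor $\zeta_m=1+89a^2/432$ \cite{dec}. The $n_l$ term
of $z_2$ follows from Eqs.~(\ref{new}), (\ref{g3}) and (\ref{c3}), with
$\gamma_2\supset-35\beta_0^2/36$. Thus
\[
z_2=20.411+n_l\left(-\frac{23}{24}+\frac{31}{36}\zeta_2-2\zeta_3\right).
\]
For $n_f=6$ one has $\beta_0=7/4$, $\beta_1=13/8$, $\gamma_1=27/8$ and
$\gamma_2=4.839$, so that
\begin{equation}
c_3=-59.37-2g_3 .
\end{equation}
The complete bottom-specific four-loop coefficient therefore needs no finite
part of a four-loop integral. Only the $n_l^0$ and $n_l^1$ terms of $g_3$ are
missing.

We next compare the two mass schemes at large order. Let $\Delta_n$ and
$\Delta_n^{\rm OS}$ be the coefficients of $\Delta_b^t$ defined in
Table~\ref{tab}. Equations (\ref{os}) and (\ref{ms}) give
\[
\Delta_n=\frac23\left[R_n(\Phi_b+3\Phi_{\rm u})+\frac{G_{n+1}}{n+1}\right],
\qquad
\Delta_n^{\rm OS}=\frac23R_n(\Phi_b+3\Phi_{\rm u}-\Phi_M).
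\]
In the disc $|u|<2$, the functions (\ref{Pb}) and (\ref{Pu}) are singular only
at $u=\pm1$, and
\[
\frac{\Phi_b}{u}\sim-\frac{23}{3(1-u)}-\frac{70}{(1+u)^2}+\frac{413}{3(1+u)},
\qquad
\frac{\Phi_{\rm u}}{u}\sim\frac{30}{(1+u)^2}-\frac{60}{1+u},
\]
where $\sim$ denotes the sum of the principal parts at these two points. Their
poles on $|u|=2$ are at most double, and $G$ is analytic for $|u|<5/2$. The
function $\Phi_M/u$ behaves as $4/(1-2u)$ near $u=1/2$, and its next positive
pole is at $u=3/2$. At $u=-1$ it has a simple pole, with principal part
$-2/(1+u)$. Cauchy's formula then gives
\begin{align}
\frac{\Delta_n}{n!}&=-\frac{46}{9}e^{5/3}
+\frac23(-1)^n(20n+11)\,e^{-5/3}+{\cal O}(n2^{-n}),\nonumber\\
\frac{\Delta_n^{\rm OS}-\Delta_n}{n!}&=-\frac83\,e^{5/6}\,2^n+{\cal O}(1).
\end{align}

Reference~\cite{cks} observed that the $\MS$ mass improves the convergence
less for the $b\bar bH$ vertex than for other observables. The poles above
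account for this pattern among the leading-$n_l$ terms. The $\MS$ mass removes
the renormalon at $u=1/2$, as it does for $\Delta\rho$ \cite{gs}. However,
$C_{2b}$ retains an infrared renormalon at $u=1$, which $\delta_{\rm u}$ does
not have. It produces factorial growth of fixed sign and an ambiguity of order
$x_t\Lambda_{\rm QCD}^2/M_t^2$. In the width, the $u=1/2$ residue is moreover
proportional to the small one-loop sum $7/2-3$, so that the two schemes differ
less than they do for either factor.

We close with na\"\i ve non-abelianization \cite{bg}, which is an estimate and
not a derivation. Setting $\beta_0=7/4$ in Table~\ref{tab} gives $-72\,a^3x_t$
and $-944\,a^4x_t$ for the four- and five-loop terms of $\Delta_b^t$. For
$\mu_t=163$~GeV and $\alpha_s=0.108$, they amount to about $-8\times10^{-6}$
and $-4\times10^{-6}$. At three loops, the same rule gives $-23.6$, against
the exact non-logarithmic coefficient $-59.2$ \cite{cks}, which includes a
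large singlet term that no single chain can generate. These estimates
therefore indicate only the order of magnitude. A complete four-loop width
still requires the rest of $g_3$ and the terms with fewer powers of $n_l$ in
the flavour-independent contributions.

\begin{thebibliography}{99}
\bibitem{qcd} P.A. Baikov, K.G. Chetyrkin and J.H. K\"uhn, Phys. Rev. Lett. 96
(2006) 012003; J. Davies, M. Steinhauser and D. Wellmann, Nucl. Phys. B920
(2017) 20.
\bibitem{mass} {\it Higgs decays to $b$-quarks through ${\cal O}(\alpha_s^4)$
and $b$-mass effects}, arXiv:2612.09776.
\bibitem{mix} L. Mihaila, B. Schmidt and M. Steinhauser, Phys. Lett. B751
(2015) 442.
\bibitem{bfk} M. Butensch\"on, F. Fugel and B.A. Kniehl, Phys. Rev. Lett. 98
(2007) 071602.
\bibitem{ew} L. Chen, X. Chen, A. Freitas, H.-Y. Han, Z. Li, Y.-Q. Ma and
A. Tan, arXiv:2612.16594.
\bibitem{two} B.A. Kniehl and M. Spira, Nucl. Phys. B432 (1994) 39;
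A. Kwiatkowski and M. Steinhauser, Phys. Lett. B338 (1994) 66; B342 (1995)
455(E).
\bibitem{cks} K.G. Chetyrkin, B.A. Kniehl and M. Steinhauser, hep-ph/9610456.
\bibitem{long} K.G. Chetyrkin, B.A. Kniehl and M. Steinhauser, hep-ph/9701277.
\bibitem{ks} B.A. Kniehl and M. Steinhauser, hep-ph/9507382; Nucl. Phys. B454
(1995) 485.
\bibitem{gs} P. Gambino and A. Sirlin, hep-ph/9505426.
\bibitem{bb} M. Beneke and V.M. Braun, hep-ph/9402364; P. Ball, M. Beneke and
V.M. Braun, hep-ph/9502300.
\bibitem{mom} A.G. Grozin and C. Sturm, hep-ph/0412040; D. Boito, V. Mateu and
M.V. Rodrigues, arXiv:2106.05660.
\bibitem{dec} K.G. Chetyrkin, B.A. Kniehl and M. Steinhauser, hep-ph/9708255.
\bibitem{chain} A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. 95
(1984) 277; D.J. Broadhurst, Z. Phys. C58 (1993) 339.
\bibitem{bg} D.J. Broadhurst and A.G. Grozin, Phys. Rev. D52 (1995) 4082.
\bibitem{st} M. Steinhauser, hep-ph/9809507.
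\end{thebibliography}

\end{document}
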